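\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Gaussian free field and loop-erased walk in a multi-layer directed polymer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the ground state of many non-crossing directed polymers in a random environment, in a lattice model with contact repulsion. We prove that the function which counts the paths, centred and divided by the square root of the logarithm of the size of the system, converges to the Gaussian free field, as the theory of Cardy and Ostlund predicts. We also show that the change caused by adding one more path is exactly a loop-erased random walk, and that the energy of this last layer converges to a log-correlated Gaussian field.
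\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $Z_1(t,x,y)$ solve the stochastic heat equation with multiplicative space-time white noise, started from a delta function at $x$. For $\x,\y$ in the Weyl chamber $\{x_1\geq\dots\geq x_n\}$, O'Connell and Warren \cite{OW16} identified
\[
K_n(t,\x,\y)=\det[Z_1(t,x_i,y_j)]_{i,j=1}^n
\]
as the partition function of $n$ non-intersecting Brownian paths in a common random environment. Merging the endpoints and renormalising gives the multi-layer partition function $Z_n(t,x,y)$. Lun and Warren \cite{LW20} proved that $Z_n$ is continuous and strictly positive, so that the free energy $\log(Z_n/Z_{n-1})$ of the $n$th layer is well defined. Much is known about these layers when $n$ is fixed \cite{CH16,BL23}, and their heights for large $n$ have been estimated in \cite{DS26}.

For large $n$ the paths form what physicists call the planar vortex glass \cite{Ka87,HF94,EK01}, about which there are two long-standing predictions. The first comes from the renormalisation analysis of Cardy and Ostlund \cite{CO82} and of Toner and DiVincenzo \cite{TD90}. The disorder should generate a Gaussian random tilt whose variance grows like the logarithm of the length scale. In a box of size $L$, the function counting the paths should therefore look like $\sqrt{\log L}$ times a Gaussian free field. This is the field-level form of \emph{super-roughness}, the statement that the variance at a point has order $\log^2L$. The second prediction is numerical. When one path is added the others rearrange, and the net change should be a fractal curve of dimension about $5/4$ \cite{Mi00,SKSR09}. For the related random dimer model, a link with loop-erased random walk was proposed in \cite{CFG21}.

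The purpose of this paper is to prove both predictions for a zero-temperature lattice version of $K_n$, which we now define.

Let $\Gamma_L$ be the square grid with vertices $(x,t)\in\{1,\dots,L\}^2$, its edges being oriented upwards and to the right. We label unit squares by their lower left corners, so that the bounded faces of $\Gamma_L$ form the set $F=\{1,\dots,L-1\}^2$. For a function $u$ on squares and an oriented edge $e$, put
\[
\nabla u(e)=u(\text{square to the right of }e)-u(\text{square to the left of }e).
\]
The environment is
\begin{equation}\label{eq:omega}
\omega=\nabla\eta+\xi .
\end{equation}
Here $\eta$ is i.i.d.\ uniform on $[0,1]$ on $F$ and zero elsewhere. The edge weights $\xi(e)$ are i.i.d., independent of $\eta$, centred and bounded by $1$, and their law is otherwise arbitrary. Functions on edges change sign when the orientation is reversed.

A \emph{directed path} is a sequence $z(0),\dots,z(L)$ in $\{1,\dots,L\}$. In row $t\geq1$ it walks from $(z(t-1),t)$ to $(z(t),t)$, and if $t<L$ it then steps up. Consider families $z_1\geq\dots\geq z_n$ with $z_i(0)=x_i$ and $z_i(L)=y_i$. Let $J(e)$ be the signed number of paths that traverse $e$, and define the energy of the family to be
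\begin{equation}\label{eq:energy}
\sum_e\big(J(e)^2+2\omega(e)J(e)\big).
\end{equation}
Thus each path pays $1+2\omega(e)$ for a step along $e$, and each pair of paths pays $2$ for every edge that they share. The least energy $\mathcal E_n(\x,\y)$ is the analogue of $-\log K_n$. For the minimising family, define the \emph{counting function}
\[
N(x,t)=\#\{i:z_i(t)\leq x\},\qquad 0\leq x,t\leq L .
\]
Then $J=\nabla N$, and the values of $N$ outside $F$ are fixed by $\x$ and $\y$. Let $\bar N$ be the discrete harmonic function on $F$ with these boundary values.

We call the endpoints \emph{dense} if each of $1,\dots,L$ occurs at least $C_0\log L$ times in $\x$ and at least $C_0\log L$ times in $\y$, where $C_0$ is the absolute constant of Lemma \ref{lem:directed}. In what follows $n,\x,\y$ may depend on $L$ in any way subject to this condition.

For $k\in\mathbb N^2$ let $U_k(x,t)=2\sin(\pi k_1x)\sin(\pi k_2t)$, and let $H^{-s}$ be the space of series $\sum a_kU_k$ with $\sum|k|^{-2s}a_k^2<\infty$. For $g:F\to\R$ and $k\in F$ write $\hat g(k)=L^{-2}\sum_{v\in F}g(v)U_k(v/L)$. The function
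\[
\Phi_L=\sum_{k\in F}\widehat{(N-\bar N)}(k)\,U_k
\]
interpolates $N-\bar N$ on the unit square. Our first result identifies its limit.

\begin{theorem}\label{thm:gff}
Suppose that the endpoints are dense. For every $s>0$, as $L\to\infty$,
\[
\Big(\frac{4\pi}{\log L}\Big)^{1/2}\Phi_L\ \longrightarrow\ \sum_{k\in\mathbb N^2}\frac{\chi_k}{\pi|k|}\,U_k
\]
in distribution in $H^{-s}$, where the $\chi_k$ are independent standard Gaussians. The limit is the Gaussian free field on the unit square with Dirichlet boundary conditions.
\end{theorem}

Now add one more starting point $a$ and one more endpoint $b$. Let $J^b$ be the flow of the new minimiser, and let
\[
h(b)=\mathcal E_{n+1}(\x\cup a,\y\cup b)-\mathcal E_n(\x,\y),\qquad b=1,\dots,L,
\]
be the energy of the last layer.

\begin{theorem}\label{thm:layer}
Suppose that the endpoints are dense.
\begin{itemize}
\item[(a)] For every $L$ and $a$ there is a uniformly distributed spanning tree $T$ of $\Gamma_L$ such that almost surely, for all $b$, the difference $J^b-J$ is the unit flow along the path in $T$ from $(a,1)$ to $(b,L)$. In particular, this path has the law of the loop-erasure of simple random walk on $\Gamma_L$ run from $(a,1)$ to $(b,L)$.
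\item[(b)] For $k\geq1$ let $\hat h(k)=L^{-1}\sum_bh(b)\sqrt2\cos\big(\pi k(b-\tfrac12)/L\big)$. As $L\to\infty$, the variables
\[
(\pi/\log L)^{1/2}\big(\hat h(k)-\E\hat h(k)\big),\qquad k\geq1,
\]
converge in finite-dimensional distributions to independent centred Gaussians with variances $\coth(\pi k)/(\pi k)$.
\end{itemize}
\end{theorem}

The limit in (b) is the trace of the Neumann free field on the top side of the square. Part (a) shows that although every polymer is directed, the path carried by the last layer is not. Loop-erased random walk has growth exponent $5/4$ \cite{Ke00}, which accounts for the numerical value above. The proof of (a) works on any plane graph, and in the geometry of \cite{LSW04} it gives convergence to $\mathrm{SLE}_2$; see Corollary \ref{cor:sle}.

The density assumption is used only to keep the paths directed. Suppose that we drop directedness, minimise \eqref{eq:energy} over all integer-valued $N$ with the given boundary values, and take $\xi=0$. We then obtain the ground state of the discrete Gaussian surface on a random substrate, which is the model of \cite{TD90}. For this model both theorems hold with arbitrary boundary values, by the same proofs.

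We do not prove the predictions for $K_n$ itself. Our model is at zero temperature, its repulsion is finite and quadratic, and the component $\nabla\eta$ of the environment is essential to the method.

The proofs start from the observation that the ground state is a uniform point of the Voronoi cell of the lattice of integer flows. This cell was described in \cite{BHN97}. Its tiling by parallelotopes indexed by spanning trees is due to An, Baker, Kuperberg and Shokrieh \cite{ABKS14}, and de Jong and Shokrieh \cite{dJS23} used such a tiling to compute a second moment of the cell. We reprove the tiling in the form that we need. The minimum cost flow formulation of the ground state is standard in simulations \cite{RB97}. The main further step is Theorem \ref{thm:exact}, which expresses the Laplace transform of the whole ground state as the determinant of a Laplacian with a divergence-free drift. In the physics literature, determinants and loop-erased walks have appeared in field-theoretic treatments of periodic elastic media \cite{FLW14,WF19}. For a mathematical discussion of the super-roughness conjecture see \cite{GS24}. We know of no published proof of either scaling limit for a model of this class.

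The paper is organised as follows. Section \ref{sec:prelim} describes the law of the ground state on a general plane graph. Section \ref{sec:estimates} contains estimates on the transfer current kernel and the reduction to the directed model. We derive the determinant formula and prove Theorem \ref{thm:gff} in Section \ref{sec:gff}, and we prove Theorem \ref{thm:layer} in Section \ref{sec:layer}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Flows and Spanning Trees}

In this section $\Gamma=(V,E)$ is any finite connected plane graph without loops, and $F$ is its set of bounded faces. Each edge has a reference orientation from $e^-$ to $e^+$, and a \emph{flow} is an element of $\R^E$. Norms and inner products are Euclidean unless marked otherwise.

For $g\in\R^V$ let $\dd g(e)=g(e^+)-g(e^-)$. For $u\in\R^F$, extended by zero to the outer face, define $\nabla u$ as in the introduction. The subspaces $\dd\R^V$ and $\nabla\R^F$ are orthogonal complements. The second consists of the divergence-free flows, and its integer points are $\nabla\Z^F$. We write $Y$ for the orthogonal projection onto $\dd\R^V$.

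We use three classical facts; see \cite[Chapter 4]{LP16} for the first two and \cite{Tu48} for the third.
\begin{itemize}
\item The path between two vertices in a uniform spanning tree is distributed as the loop-erasure of simple random walk from one to the other.
\item (Transfer current theorem.) If a spanning tree $T$ is chosen with probability proportional to $\prod_{e\in T}c(e)$, then its edges form a determinantal process. The kernel is the orthogonal projection onto $c^{1/2}\dd\R^V$.
\item (Directed matrix-tree theorem.) Give each oriented edge $\vec e$ a weight $w(\vec e)$, and orient every spanning tree away from a root $q$. Then $\sum_T\prod_{\vec e\in T}w(\vec e)$ is the determinant of the operator
\begin{equation}\label{eq:tutte}
\mathcal Lg(v)=\sum_{\vec e\text{ ending at }v}w(\vec e)\,\dd g(\vec e),\qquad v\neq q,
\end{equation}
acting on functions that vanish at $q$.
\end{itemize}

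\subsection{The Law of the Ground State}

Fix an integer flow $J_0$ and a flow $\xi$; when $\xi$ is random we condition on it. Let $\eta$ be i.i.d.\ uniform on $[0,1]$ on $F$, and let $\omega=\nabla\eta+\xi$. A \emph{ground state} is a minimiser $J$ of $\|J+\omega\|^2$ over $J_0+\nabla\Z^F$, that is, over the integer flows with the same divergence as $J_0$. The quantity minimised differs from \eqref{eq:energy} by the constant $\|\omega\|^2$. Define $\varphi\in\R^F$ by
\begin{equation}\label{eq:phi}
J+\omega=Y(J_0+\xi)+\nabla\varphi .
\end{equation}

\begin{lemma}\label{lem:certificate}
If a flow $K$ can be written as $f+\dd p$ with $\|f\|_\infty\leq\frac12$, then $\|K+z\|\geq\|K\|$ for all $z\in\nabla\Z^F$.
\end{lemma}

\begin{proof}
Since $\langle\dd p,z\rangle=0$, we have $\|K+z\|^2-\|K\|^2=\|z\|^2+2\langle f,z\rangle\geq\sum_e(z(e)^2-|z(e)|)\geq0$.
\end{proof}

\begin{proposition}\label{prop:tree}
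The ground state is almost surely unique. For each $q\in V$ there are a random spanning tree $T$ and a random flow $f$ with $\nabla\varphi=(1-Y)f$ such that
\begin{itemize}
\item[(i)] $T$ is uniformly distributed;
\item[(ii)] $f(\vec e)=-\frac12$ on every edge $\vec e$ of $T$ oriented away from $q$;
\item[(iii)] given $T$, the values $f(e)$, $e\notin T$, are independent and uniform on $[-\frac12,\frac12]$.
\end{itemize}
In particular, the law of $(\varphi,T,f)$ does not depend on $J_0$ or $\xi$.
\end{proposition}

\begin{proof}
Let
\[
\mathcal V=\{\varphi\in\R^F:\|\nabla\varphi\|\leq\|\nabla(\varphi+m)\|\text{ for all }m\in\Z^F\}.
\]
This is a polytope whose translates by $\Z^F$ tile $\R^F$.

\subsubsection*{Claim 1: $\varphi$ is uniform on $\mathcal V$}
As $J$ runs through $J_0+\nabla\Z^F$, the function $\varphi$ defined by \eqref{eq:phi} runs through a coset $\eta+\varphi_0+\Z^F$, where $\varphi_0$ does not depend on $\eta$. The two terms on the right of \eqref{eq:phi} are orthogonal, so the ground states correspond to the points of this coset that lie in $\mathcal V$. The coset is uniformly distributed in $\R^F/\Z^F$. This proves the claim and the uniqueness.

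\smallskip
For a spanning tree $T$, let $C_T$ be the set of $f\in[-\frac12,\frac12]^E$ satisfying (ii). Let $P_T$ be the set of $\varphi$ such that $\nabla\varphi=(1-Y)f$ for some $f\in C_T$.

\subsubsection*{Claim 2: $\mathcal V$ is the union of the sets $P_T$}
Lemma \ref{lem:certificate} gives $P_T\subseteq\mathcal V$. Conversely, let $\varphi\in\mathcal V$, and give each oriented edge the length $\ell(\vec e)=\frac12+\nabla\varphi(\vec e)$. If $z$ is the unit flow around a simple cycle, then the length of that cycle is $\frac12(\|\nabla\varphi+z\|^2-\|\nabla\varphi\|^2)\geq0$. Going along an edge and back has length $1$. There are thus no closed walks of negative length, and so there is a tree $T$ of shortest paths from $q$.

Let $D$ be the distance from $q$. Then $\dd D(\vec e)\leq\ell(\vec e)$ for every oriented edge, with equality on the edges of $T$ oriented away from $q$. This says precisely that $f=\nabla\varphi-\dd D$ lies in $C_T$. Since $(1-Y)f=\nabla\varphi$, we get $\varphi\in P_T$.

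\subsubsection*{Claim 3: The sets $P_T$ have equal volumes and null intersections}
The relation $\nabla\varphi=(1-Y)f$ is equivalent to $\nabla^*\nabla\varphi=\nabla^*f$. The edges outside $T$ form a spanning tree of the dual graph. The restriction of $\nabla^*$ to these edges is the incidence matrix of that tree with one row deleted, which has determinant $\pm1$. Hence $(f(e))_{e\notin T}\mapsto\varphi$ is an affine bijection from a unit cube onto $P_T$. Its Jacobian has modulus $1/\det\nabla^*\nabla$ for every $T$.

Suppose that $f\in C_T$ and $\nabla\varphi=f+\dd D$ with $D(q)=0$. Then $\dd D\leq\ell$, with equality along $T$, so $D$ is the distance from $q$. Thus $\varphi$ determines $f$. If $\varphi$ also lies in $P_{T'}$ with $T'\neq T$, then $|f(e)|=\frac12$ for some $e\in T'\setminus T$. This condition defines a null subset of $P_T$.

\smallskip
The three claims together give (i)--(iii).
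\end{proof}

\section{Estimates on $Y$}\label{sec:estimates}

From now on $\Gamma=\Gamma_L$ unless stated otherwise, and $C$ denotes an absolute constant that may change from line to line. For $v$ in a box $\Lambda\subset\Z^2$, let $\delta(v)$ be the distance from $v$ to $\Z^2\setminus\Lambda$. Define
\[
\kappa_{ij}(z)=\frac1{2\pi}\,\partial_i\partial_j\log|z|,\qquad i,j\in\{1,2\}.
\]
The symmetric matrix $\kappa(z)$ has eigenvalues $\pm(2\pi|z|^2)^{-1}$, so
\begin{equation}\label{eq:kappa}
\det\kappa(z)=-\frac1{4\pi^2|z|^4},\qquad\sum_{i,j}\kappa_{ij}(z)^2=\frac1{2\pi^2|z|^4}.
\end{equation}

\begin{lemma}\label{lem:Y}
Let $e$ and $e'$ be edges in the coordinate directions $i$ and $j$, and put $z=e^--e'^-$. Then $|Y(e,e')|\leq C(1+|z|)^{-2}$. If $z\neq0$, then
\[
Y(e,e')=\kappa_{ij}(z)+O\big(|z|^{-3}+\delta(e^-)^{-2}\big).
\]
\end{lemma}

\begin{proof}
The entry $Y(e,e')$ is the mixed difference, along $e$ and $e'$, of the Green function of $\Gamma_L$. Up to an additive constant this function is $\sum_\sigma G_L(v-\sigma v')$. Here $G_L$ is the Green function of the torus $(\Z/2L\Z)^2$, and $\sigma$ runs over the four maps generated by $x\mapsto1-x$ and $t\mapsto1-t$.

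Let $p_r$ be the heat kernel of the graph Laplacian on $\Z^2$, and let $\mathfrak a(z)=\int_0^\infty(p_r(0)-p_r(z))\,\dd r$. The second differences of $p_r$ at $z$ obey the standard bound $C(1+r)^{-2}\exp(-|z|/C\sqrt{1+r})$. For $r\leq L^2$, write the heat kernel of the torus as a sum of translates of $p_r$. When $|z|_\infty\leq L$, the non-trivial translates contribute $O(L^{-2})$ to the time integral of the second differences. For $r\geq L^2$, the Fourier series shows that the second differences of the torus kernel are $O(L^{-4}e^{-r/CL^2})$, while those of $p_r$ are $O(r^{-2})$. Hence for $|z|_\infty\leq L$ the second differences of $G_L$ and of $-\mathfrak a$ agree up to $O(L^{-2})$.

By the asymptotic expansion of the potential kernel \cite{FU96}, the second differences of $\mathfrak a$ equal the corresponding second derivatives of $(2\pi)^{-1}\log|z|$ up to $O(|z|^{-3})$. This treats the term $\sigma=\mathrm{id}$. For the other three terms, the torus distance between $v$ and $\sigma v'$ is at least $\max(|v-v'|,\delta(v))$, so they obey both of the stated bounds.
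\end{proof}

Both logarithms in our theorems come from the following computation.

\begin{lemma}\label{lem:sum}
Let $\Lambda$ be $\{1,\dots,L\}^2$ or $\{1,\dots,L-1\}^2$. Let $k$ be a kernel on $\Lambda$ such that, with $z=v'-v$, we have $|k(v,v')|\leq C(1+|z|)^{-4}$ and
\[
k(v,v')=c|z|^{-4}+O\big(|z|^{-5}+|z|^{-2}\delta(v)^{-2}\big)\quad\text{for }1\leq|z|\leq\delta(v)/2 .
\]
For $U\in C^2([0,1]^2)$ put $\Sigma=\sum_{v,v'}k(v,v')\big(U(v/L)-U(v'/L)\big)^2$. Then
\[
|\Sigma|\leq C\|U\|_{C^1}^2\log L\qquad\text{and}\qquad\Sigma=\pi c\log L\int|\nabla U|^2+O\big(\|U\|_{C^2}^2\big).
\]
\end{lemma}

Here and below, $\nabla U$ is the ordinary gradient when $U$ is a function on the unit square.

\begin{proof}
Each term is at most $C\|U\|_{C^1}^2L^{-2}(1+|z|)^{-2}$ in modulus, which gives the first bound. It also shows that for fixed $v$ the terms with $|z|>\delta(v)/2$ contribute $O(\|U\|_{C^1}^2L^{-2}\log(2L/\delta(v)))$.

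For the remaining terms we use Taylor's formula and the estimate
\[
\sum_{1\leq|z|\leq R}\frac{(w\cdot z)^2}{|z|^4}=\pi|w|^2\log R+O(|w|^2),\qquad R\geq\tfrac12 .
\]
They contribute $L^{-2}\big(\pi c|\nabla U(v/L)|^2\log\delta(v)+O(\|U\|_{C^2}^2)\big)$. Now sum over $v$, noting that $L^{-2}\sum_v\log(2L/\delta(v))\leq C$.
\end{proof}

We next check that the polymer model is an instance of Section \ref{sec:prelim}. Families of directed paths with the given endpoints correspond to integer functions $N$ that have the given boundary values and are non-decreasing in $x$. Without this last constraint, $J=\nabla N$ runs through a class $J_0+\nabla\Z^F$. Since $\bar N$ is harmonic, $YJ_0=\nabla\bar N$. So for the unconstrained ground state, \eqref{eq:phi} becomes
\begin{equation}\label{eq:Nphi}
N-\bar N=\varphi-\eta-\zeta,\qquad\text{where }\nabla\zeta=(1-Y)\xi .
\end{equation}

\begin{lemma}\label{lem:directed}
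There is an absolute constant $C_0$ such that, for dense endpoints, the unconstrained ground state is non-decreasing in $x$. It is therefore the unique minimising family of directed paths.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:Y}, $\|(1-Y)g\|_\infty\leq C\log L\,\|g\|_\infty$ for every flow $g$. Proposition \ref{prop:tree} and \eqref{eq:Nphi} then give $\|\nabla N-\nabla\bar N\|_\infty\leq C_0\log L$ for a suitable $C_0$.

The function $\bar N$ equals $0$ at $x=0$ and $n$ at $x=L$. Extend it to all $x\in\Z$ by odd reflection about these values. Then $\bar N(x,t)-\bar N(x-1,t)$ is periodic in $x$ and harmonic for $0<t<L$. At $t=0$ and $t=L$ it counts the endpoints in a column, so by the maximum principle it is at least $C_0\log L$ everywhere. Hence $N(x,t)\geq N(x-1,t)$.
\end{proof}

\section{Convergence to the Gaussian Free Field}\label{sec:gff}

\subsection{An Exact Formula}

For $u\in\R^F$ let $\theta=\frac12\nabla u$. Define a symmetric and an antisymmetric bilinear form on $\R^V$ by
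\begin{align*}
S_u(g,g')&=\sum_e\theta(e)\coth\theta(e)\,\dd g(e)\,\dd g'(e),\\
B_u(g,g')&=\sum_e\theta(e)\big(g(e^-)g'(e^+)-g(e^+)g'(e^-)\big).
\end{align*}
We interpret $\theta\coth\theta$ and $\theta^{-1}\sinh\theta$ as $1$ when $\theta=0$, so that $S_0$ is the Dirichlet form. Since $\theta$ is divergence-free, both forms vanish when either argument is constant. We regard them as matrices on the space of functions that vanish at a fixed vertex $q$.

\begin{theorem}\label{thm:exact}
On any finite connected plane graph without loops, and for all $u\in\R^F$,
\[
\E\,e^{\langle\nabla u,\nabla\varphi\rangle}=\prod_e\frac{\sinh\theta(e)}{\theta(e)}\cdot\frac{\det(S_u+B_u)}{\det S_0}.
\]
\end{theorem}

\begin{proof}
By Proposition \ref{prop:tree}, $\langle\nabla u,\nabla\varphi\rangle=2\langle\theta,f\rangle$. The number of spanning trees is $\det S_0$, so
\[
\E\,e^{2\langle\theta,f\rangle}=\frac1{\det S_0}\sum_T\prod_{e\notin T}\frac{\sinh\theta(e)}{\theta(e)}\prod_{\vec e\in T}e^{-\theta(\vec e)}
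=\prod_e\frac{\sinh\theta(e)}{\theta(e)}\cdot\frac{\sum_T\prod_{\vec e\in T}w(\vec e)}{\det S_0},
\]
where the trees are oriented away from $q$ and
\[
w=\frac{\theta e^{-\theta}}{\sinh\theta}=\theta\coth\theta-\theta .
\]
The last sum over trees is the determinant of the operator \eqref{eq:tutte}. In $\langle g',\mathcal Lg\rangle$, the even part $\theta\coth\theta$ of $w$ contributes $S_u(g,g')$. The odd part contributes
\[
-\sum_vg'(v)g(v)\sum_{\vec e\text{ ending at }v}\theta(\vec e)+B_u(g,g').
\]
The inner sum vanishes because $\theta$ is divergence-free.
\end{proof}

We return to $\Gamma_L$. Let $(g_\alpha)$ be an $S_0$-orthonormal basis, so that $Y(e,e')=\sum_\alpha\dd g_\alpha(e)\,\dd g_\alpha(e')$. Put
\[
Q(u)=\|S_0^{-1/2}B_uS_0^{-1/2}\|_{\HS}^2=\sum_{\alpha,\beta}B_u(g_\alpha,g_\beta)^2 .
\]
For a face $v$, let $D_ig(v)$ be the average of $\dd g$ over the two sides of $v$ in direction $i$. The flow $\nabla1_v$ runs clockwise around $v$. The shoelace formula for the area of a quadrilateral therefore gives
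\begin{equation}\label{eq:jacobian}
B_u(g,g')=-\sum_{v\in F}u(v)\big(D_1g\,D_2g'-D_2g\,D_1g'\big)(v).
\end{equation}

\begin{proposition}\label{prop:mgf}
For all $u\in\R^F$,
\[
\frac{Q(u)}{2(1+\|u\|_\infty^2)^3}\leq\log\E\,e^{\langle\nabla u,\nabla\varphi\rangle}\leq\frac{Q(u)}2+\frac{\|\nabla u\|^2}8 .
\]
\end{proposition}

\begin{proof}
Let $A=S_u^{-1/2}B_uS_u^{-1/2}$, and let $\sigma_i$ be its singular values, counted with multiplicity. Since $A$ is antisymmetric, Theorem \ref{thm:exact} gives
\begin{equation}\label{eq:three}
\log\E\,e^{\langle\nabla u,\nabla\varphi\rangle}=\sum_e\log\frac{\sinh\theta(e)}{\theta(e)}+\log\frac{\det S_u}{\det S_0}+\frac12\sum_i\log(1+\sigma_i^2).
\end{equation}
We have $1\leq\theta^{-1}\sinh\theta\leq e^{\theta^2/6}$ and $1\leq\theta\coth\theta\leq1+\theta^2/3$. Moreover $\det S_u/\det S_0=\E\prod_{e\in T}\theta(e)\coth\theta(e)$. So the first two terms of \eqref{eq:three} are non-negative, and their sum is at most $\|\theta\|^2/2=\|\nabla u\|^2/8$.

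Since $\|\theta\|_\infty\leq\|u\|_\infty$, we have $S_0\leq S_u\leq(1+\|u\|_\infty^2)S_0$, and hence
\[
(1+\|u\|_\infty^2)^{-2}Q(u)\leq\sum_i\sigma_i^2\leq Q(u).
\]
By \eqref{eq:jacobian} and the Cauchy--Schwarz inequality, $|B_u(g,g')|\leq\|u\|_\infty\|\dd g\|\,\|\dd g'\|$. Thus $\sigma_i\leq\|u\|_\infty$ for all $i$. The result now follows from $\sigma^2/(1+\sigma^2)\leq\log(1+\sigma^2)\leq\sigma^2$.
\end{proof}

\subsection{The Variance}

\begin{proposition}\label{prop:Q}
Let $U\in C^2([0,1]^2)$ vanish on the boundary, and let $u(v)=U(v/L)$. Then
\[
Q(u)\leq C\|U\|_{C^1}^2\log L\qquad\text{and}\qquad Q(u)=\frac{\log L}{4\pi}\int|\nabla U|^2+O\big(\|U\|_{C^2}^2\big).
\]
\end{proposition}

\begin{proof}
For faces $v,v'$ define the $2\times2$ matrix $M_{ij}(v,v')=\sum_\alpha D_ig_\alpha(v)D_jg_\alpha(v')$. Each of its entries is an average of four entries of $Y$. Squaring \eqref{eq:jacobian} and summing over the basis gives
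\begin{align}
Q(u)&=2\sum_{v,v'}\det M(v,v')\,u(v)u(v')\notag\\
&=-\sum_{v,v'}\det M(v,v')\,(u(v)-u(v'))^2+\sum_vr(v)u(v)^2,\label{eq:Qsplit}
\end{align}
where $r(v)=2\sum_{v'}\det M(v,v')$. By Lemma \ref{lem:Y} and \eqref{eq:kappa}, the kernel $-\det M$ satisfies the hypotheses of Lemma \ref{lem:sum} with $c=1/(4\pi^2)$. This gives both assertions for the first sum in \eqref{eq:Qsplit}.

For the second sum, note that $|u(v)|\leq C\|U\|_{C^1}\delta(v)/L$. It therefore suffices to show that
\begin{equation}\label{eq:r}
|r(v)|\leq C\delta(v)^{-2}.
\end{equation}
Let $\rho_i=\sum_\alpha D_ig_\alpha(v)\,g_\alpha$. Then $M_{ij}(v,v')=D_j\rho_i(v')$, so \eqref{eq:jacobian} gives $r(v)=-2B_{1_F}(\rho_1,\rho_2)$. The flow $\nabla1_F$ is the clockwise unit flow around the boundary cycle $\partial$ of $\Gamma_L$. Summing by parts around this cycle,
\[
B_{1_F}(\rho_1,\rho_2)=\sum_{\vec e\in\partial}\frac{\rho_1(e^-)+\rho_1(e^+)}2\,\dd\rho_2(\vec e).
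\]
The right side does not change if a constant is subtracted from $\rho_1$. Its modulus is therefore at most the product of the total variations of $\rho_1$ and $\rho_2$ along $\partial$. Each $\dd\rho_i(e)$ is an average of $Y(e',e)$ over two sides $e'$ of $v$. By Lemma \ref{lem:Y}, each of the two total variations is at most
\[
C\sum_{e\in\partial}(1+|e^--v|)^{-2}\leq C/\delta(v).
\]
This proves \eqref{eq:r}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gff}]
For $k\in F$, the function $u_k(v)=U_k(v/L)$ is an eigenfunction of $\nabla^*\nabla$ with $\|u_k\|^2=L^2$. Its eigenvalue is $L^{-2}\mu_k$, where
\[
\mu_k=4L^2\Big(\sin^2\frac{\pi k_1}{2L}+\sin^2\frac{\pi k_2}{2L}\Big)\geq4|k|^2 .
\]
For fixed $k$ we have $\mu_k\to\pi^2|k|^2$. For every $g\in\R^F$,
\begin{equation}\label{eq:modes}
\hat g(k)=\mu_k^{-1}\langle\nabla u_k,\nabla g\rangle,\qquad\|\nabla u_k\|^2=\mu_k .
\end{equation}

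\subsubsection*{Claim 1: The terms $\eta$ and $\zeta$ in \eqref{eq:Nphi} are negligible}
By Parseval's identity, $\sum_k\hat\eta(k)^2\leq1$. By \eqref{eq:modes}, $\hat\zeta(k)=\mu_k^{-1}\langle\nabla u_k,\xi\rangle$, so $\E\hat\zeta(k)^2\leq\mu_k^{-1}$. Thus the interpolations of $\eta$ and $\zeta$ have bounded mean square norm in $H^{-s}$, and they vanish after division by $\sqrt{\log L}$.

\subsubsection*{Claim 2: The Fourier coefficients of $\varphi$ converge}
Take finitely many real numbers $a_k$, and let
\[
u=\Big(\frac{4\pi}{\log L}\Big)^{1/2}\sum_ka_k\mu_k^{-1}u_k .
\]
Then $\|u\|_\infty\to0$ and $\|\nabla u\|\to0$. By Proposition \ref{prop:Q}, $Q(u)\to\sum_ka_k^2/(\pi^2|k|^2)$. Proposition \ref{prop:mgf} and \eqref{eq:modes} now give
\[
\log\E\exp\Big(\Big(\frac{4\pi}{\log L}\Big)^{1/2}\sum_ka_k\hat\varphi(k)\Big)\longrightarrow\frac12\sum_k\frac{a_k^2}{\pi^2|k|^2}.
\]
This holds for all real $a_k$, so the coefficients converge jointly to the stated Gaussians.

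\subsubsection*{Claim 3: Tightness}
Apply Proposition \ref{prop:mgf} to $\varepsilon u$ and let $\varepsilon\to0$. We find that $\langle\nabla u,\nabla\varphi\rangle$ has mean zero and variance at most $Q(u)+\|\nabla u\|^2/4$. Since $\|U_k\|_{C^1}\leq C|k|$, Proposition \ref{prop:Q} and \eqref{eq:modes} give
\[
\E\hat\varphi(k)^2\leq C|k|^{-2}\log L\qquad\text{for all }k\in F .
\]
So the interpolation of $\varphi/\sqrt{\log L}$ has bounded mean square norm in $H^{-s/2}$. This space embeds compactly in $H^{-s}$, which completes the proof.
\end{proof}

\section{The Last Layer}\label{sec:layer}

\subsection{The Added Path}

In this subsection $\Gamma$ is again any graph as in Section \ref{sec:prelim}. Let $T$ and $f$ be given by Proposition \ref{prop:tree} with root $q$. By \eqref{eq:phi},
\begin{equation}\label{eq:p}
J+\omega=f+\dd p,\qquad\text{where }\dd p=Y(J_0+\xi-f).
\end{equation}

\begin{proposition}\label{prop:add}
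For $v\in V$ let $\gamma_v$ be the unit flow along the path in $T$ from $q$ to $v$. Almost surely, for every $v$, the ground state with one additional unit of flow from $q$ to $v$ is $J+\gamma_v$. Its energy exceeds that of $J$ by $2(p(v)-p(q))$.
\end{proposition}

\begin{proof}
Along the path, $f=-\frac12$, and so $f+\gamma_v=\frac12$ there. Hence $\|f+\gamma_v\|_\infty\leq\frac12$. By \eqref{eq:p} and Lemma \ref{lem:certificate}, $J+\gamma_v$ is a minimiser among integer flows with its divergence. That divergence is deterministic, so by Proposition \ref{prop:tree} the minimiser is almost surely unique. Finally,
\[
\|J+\omega+\gamma_v\|^2-\|J+\omega\|^2=\|\gamma_v\|^2+2\langle f,\gamma_v\rangle+2\langle\dd p,\gamma_v\rangle=2(p(v)-p(q)).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:layer}(a)]
The endpoints $\x\cup a$ and $\y\cup b$ are still dense. By Lemma \ref{lem:directed}, both $J$ and $J^b$ are unconstrained ground states. Apply Proposition \ref{prop:add} with $q=(a,1)$ and $v=(b,L)$.
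\end{proof}

\begin{corollary}\label{cor:sle}
Let $D$ be a bounded simply connected domain containing the origin. Let $\Gamma$ be its approximation by $\varepsilon\Z^2$, with the boundary wired to a single vertex. Add to the ground state one unit of flow from the origin to the boundary. The resulting change is a simple path, and as $\varepsilon\to0$ its reversal converges in law to radial $\mathrm{SLE}_2$ in $D$, started from harmonic measure and aimed at the origin.
\end{corollary}

\begin{proof}
By Proposition \ref{prop:add}, the path is distributed as the loop-erasure of simple random walk from the origin stopped at the boundary. The stated convergence for this curve, in the uniform metric modulo parametrisation, is \cite[Theorem 1.1]{LSW04}.
\end{proof}

\subsection{The Energy of the Added Path}

We need a central limit theorem for linear statistics of the uniform spanning tree. The following is a variant of the known bounds for determinantal projection processes; compare \cite{BD17}.

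\begin{lemma}\label{lem:det}
For $g:E\to\R$ let $X=\sum_{e\in T}g(e)$ and $\lambda(s)=\log\E e^{sX}$. Then
\[
\Var X=\frac12\sum_{e,e'}Y(e,e')^2(g(e)-g(e'))^2\leq\|g\|^2,
\]
and for all real $s$,
\[
e^{-2|s|\|g\|_\infty}\Var X\leq\lambda''(s)\leq e^{2|s|\|g\|_\infty}\Var X .
\]
\end{lemma}

\begin{proof}
The number $\lambda''(s)$ is the variance of $X$ for the spanning tree with conductances $e^{sg}$. By the transfer current theorem it equals $\|(1-Y_s)gY_s\|_{\HS}^2$, where $Y_s$ is the orthogonal projection onto $e^{sg/2}\dd\R^V$ and $g$ acts by multiplication. Taking $s=0$ gives the first display.

Equivalently, $\lambda''(s)$ is the squared Hilbert--Schmidt norm of the fixed map
\[
\dd\R^V\to\R^E/\dd\R^V,\qquad z\mapsto gz,
\]
when both spaces carry the norms induced by $\sum_ee^{sg(e)}z(e)^2$. Each of these two norms is within a factor $e^{|s|\|g\|_\infty/2}$ of its value at $s=0$. This gives the second display.
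\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:layer}(b)]
For $1\leq k<L$ define $\beta>0$ by $\cosh\beta=2-\cos(\pi k/L)$, and let
\[
\psi_k(x,t)=\frac{\sqrt2\cos\big(\pi k(x-\frac12)/L\big)\cosh\big(\beta(t-\frac12)\big)}{2L\sinh(\beta/2)\sinh(\beta L)} .
\]
This function is harmonic on $\Z^2$ and symmetric about the lines $x=\frac12$, $x=L+\frac12$ and $t=\frac12$. Hence on $\Gamma_L$ the function $\dd^*\dd\psi_k$ vanishes off the top row. On that row it equals
\[
\psi_k(x,L+1)-\psi_k(x,L)=L^{-1}\sqrt2\cos\big(\pi k(x-\tfrac12)/L\big).
\]
Take $q=(a,1)$. By Proposition \ref{prop:add}, $h(b)=2(p(b,L)-p(q))$, and therefore $\hat h(k)=2\langle\dd\psi_k,\dd p\rangle$.

As $L\to\infty$, the function $\psi_k(L\,\cdot)$ converges in $C^2([0,1]^2)$ to
\[
\Psi_k(x,t)=\frac{\sqrt2\cos(\pi kx)\cosh(\pi kt)}{\pi k\sinh(\pi k)},\qquad\text{and}\qquad\int\nabla\Psi_k\cdot\nabla\Psi_l=\delta_{kl}\frac{\coth(\pi k)}{\pi k}.
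\]

Fix finitely many real numbers $a_k$, and let $\psi=\sum a_k\psi_k$ and $\Psi=\sum a_k\Psi_k$. Both $\|\psi\|_\infty$ and $\|\dd\psi\|$ are bounded in $L$. Write $X\approx X'$ if $\Var(X-X')$ is bounded in $L$. By \eqref{eq:p},
\[
\sum_ka_k\hat h(k)=2\langle\dd\psi,J_0+\xi-f\rangle\approx-2\langle\dd\psi,f\rangle\approx\sum_{\vec e\in T}\dd\psi(\vec e),
\]
with $T$ oriented away from $q$. The last step uses Proposition \ref{prop:tree}: given $T$, the edges outside $T$ contribute a centred variable of variance at most $\|\dd\psi\|^2/3$.

Every vertex other than $q$ is the head of exactly one oriented edge of $T$. Therefore
\[
\sum_{\vec e\in T}\dd\psi(\vec e)=2\sum_{v\neq q}\psi(v)-\sum_{e\in T}\big(\psi(e^-)+\psi(e^+)\big)\approx-2X,\qquad X=\sum_{e\in T}\psi(e^-).
\]
Here we replaced $\psi(e^+)$ by $\psi(e^-)$, using the variance bound of Lemma \ref{lem:det} with $g=\dd\psi$.

Let $k(v,v')$ be the sum of $Y(e,e')^2$ over the edges with $e^-=v$ and $e'^-=v'$. By Lemma \ref{lem:Y} and \eqref{eq:kappa}, this kernel satisfies the hypotheses of Lemma \ref{lem:sum} with $c=1/(2\pi^2)$. Hence
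\[
\Var(2X)=2\sum_{v,v'}k(v,v')(\psi(v)-\psi(v'))^2=\frac{\log L}{\pi}\Big(\int|\nabla\Psi|^2+o(1)\Big).
\]
Now apply the second part of Lemma \ref{lem:det} with $s$ of order $(\log L)^{-1/2}$. It shows that the moment generating function of $(\pi/\log L)^{1/2}\cdot2(X-\E X)$ converges to that of a centred Gaussian with variance
\[
\int|\nabla\Psi|^2=\sum_ka_k^2\frac{\coth(\pi k)}{\pi k}.
\]
The terms of bounded variance disappear after centring and division by $\sqrt{\log L}$. Since the $a_k$ were arbitrary, this completes the proof.
\end{proof}

\end{document}
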